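\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\lmin}{\ell_{\min}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Sharp thresholds for linear wave equations with time-dependent propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest rate at which a time-dependent propagation speed, with a given concave modulus of continuity, can amplify the high frequencies of an abstract wave equation. The rate is explicit. Up to a third order remainder it bounds the growth for every admissible speed, and a residual set of speeds attains it to leading order.

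In the H\"older case this gives the exact loss of radius in the critical Gevrey class, and the exact size of the critical strong damping that restores well-posedness in Sobolev spaces. All threshold values are decided, which closes the gaps between the known positive results and the critical counterexamples of Ghisi and Gobbino. In the log-Lipschitz case we obtain the exact number of derivatives that are lost.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L90 (35B30, 35B65, 34D08).

\bigskip
\noindent{\bf Key words:} wave equation, strong damping, derivative loss, sharp constant, Gevrey spaces, Pr\"ufer variables, Baire category.
\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a Hilbert space $\HH$, and two parameters $\delta\geq0$ and $\sigma\geq0$, we study the Cauchy problem for
\begin{equation}
u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0.
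\label{eqn:main}
\end{equation}
The coefficient $c$, usually called the propagation speed, is subject to
\begin{equation}
0<\mu_1\leq c(t)\leq\mu_2,
\qquad
|c(t)-c(s)|\leq\omega(|t-s|)
\qquad\forall t,s\geq0,
\label{hp:c}
\end{equation}
where $\omega$ is a concave modulus of continuity. The main example, which we use to describe the results, is $\omega(h)=Hh^\alpha$ with $H>0$ and $\alpha\in(0,1)$. For this modulus the critical \emph{exponents} have long been known. At those exponents the behavior of solutions depends on \emph{constants}, and we show that all of them are read off from the function
\begin{equation}
\ell(z):=\frac{\kappa_\alpha H}{z^{(1+\alpha)/2}},
\qquad\text{where}\qquad
\kappa_\alpha:=\frac1{2\pi}\int_0^{\pi/2}y^\alpha\sin y\,dy.
\label{defn:ell}
\end{equation}

\paragraph{\textmd{\textit{The non-dissipative case}}}

Let $\delta=0$. Colombini, De Giorgi and Spagnolo~\cite{dgcs} proved that data with radius $r_0$ in the Gevrey class of order $(1-\alpha)^{-1}$ remain in that class for a time at least proportional to $r_0$. Ghisi and Gobbino~\cite{gg:critical} proved that, for a residual set of speeds, some of these solutions fail to be distributions after time $32\mu_2^{(1+\alpha)/2}r_0/H$. Neither result says what happens between these two times.

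We prove that the radius lost up to time $t$ is at most $\int_0^t\ell(c(s))\,ds$ for every admissible $c$, and that for a residual set of speeds there is a solution that loses exactly this amount at every time (Theorem~\ref{thm:radius}). The optimal times follow (Theorem~\ref{thm:lifespan}).

\paragraph{\textmd{\textit{The dissipative case}}}

The damping is critical when $2\sigma=1-\alpha$. In this case the problem is well-posed in Sobolev spaces for large $\delta$ by~\cite{gg:strong}, while by~\cite{gg:critical} an instantaneous severe derivative loss is residual for $\delta<H/(32\mu_2^{(1+\alpha)/2})$. Theorem~\ref{thm:damping} covers every value of $\delta$.
\begin{itemize}
\item Well-posedness in Sobolev spaces holds for all admissible speeds \emph{if and only if} $\delta\geq\ell(\mu_1)$.
\item The instantaneous severe derivative loss is residual \emph{if and only if} $\delta\leq\ell(\mu_2)$.
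\item In between, each of the two behaviors occurs on a non-meager set of speeds.
\end{itemize}

\paragraph{\textmd{\textit{Other moduli and later developments}}}

For a general modulus, the logarithm of the energy at frequency $\lambda$ grows at most as a multiple of $\lambda\,\omega(1/\lambda)\,t$. For log-Lipschitz speeds this means a finite loss of derivatives, which cannot be avoided (see~\cite{dgcs,cl,cc}). The category method of~\cite{gg:critical} was developed further in~\cite{gg:finite,gg:optimal}. The closest result to ours is~\cite[Theorem~2.3]{gg:optimal}, which allows general moduli, together with a bound on $c'$, and gives upper bounds and residual lower bounds of the same order. The constants in its two exponents differ by a factor larger than $128$. The recent paper~\cite{gg:fifty} derives a large part of the known upper bounds from a variational principle, and stresses that those bounds discard the oscillations of the error terms. To our knowledge, the optimal constants have not been identified before. Theorem~\ref{thm:ode} provides them in the class (\ref{hp:c}) for every concave non-Lipschitz modulus.

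\paragraph{\textmd{\textit{Overview of the technique}}}

Each spectral component of a solution satisfies
\begin{equation}
u_\lambda''(t)+2\delta\lambda^{2\sigma}u_\lambda'(t)+\lambda^2c(t)u_\lambda(t)=0,
\label{eqn:ode}
\end{equation}
and we have to estimate $E_\lambda(t):=|u_\lambda'(t)|^2+\lambda^2|u_\lambda(t)|^2$. There are three steps.
\begin{itemize}
\item For the upper bound we do not regularize $c$. We cut the time axis into cells, each one a quarter of an oscillation of the solution, and in each cell we pair the times with symmetric phases. This is a nonlinear version of the pairing behind Lebesgue's sharp bound for Fourier coefficients~\cite{lebesgue} and the Korneichuk--Stechkin lemma~\cite[Chapter~7]{korneichuk}.

\item The pairing alone leaves an error of order $\lambda^{1-2\alpha}$ in the exponent, too large to decide the case $\delta=\ell(\mu_1)$. We prove a stability estimate: if a cell produces nearly maximal growth, then $c$ is nearly antisymmetric in that cell about its mean. Thus the second order errors are absorbed by the lack of optimality, and the remainder drops to $\lambda^{1-3\alpha}$. This is the main new point.

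\item For the lower bound we replace the sinusoidal perturbations of~\cite{dgcs,gg:critical} by Lebesgue's extremal profile, and we keep it in resonance by making it a function of the phase of the solution. Feedback of this kind is familiar from the construction of embedded eigenvalues (see for example~\cite{ek,liu}). The passage from one frequency to infinitely many is the Baire argument of~\cite{gg:critical}.
\end{itemize}

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:previous} fixes the notation and recalls the theorems that we improve. Section~\ref{sec:statements} contains the statements, and section~\ref{sec:proofs} the proofs. The appendix explains informally where the constant comes from.

\section{Notations and previous work}\label{sec:previous}

\paragraph{\textmd{\textit{Functional spaces}}}

As in~\cite{gg:critical}, we assume throughout that $\HH$ has an orthonormal basis $\{e_i\}$ with $Ae_i=\lambda_i^2e_i$ and $0\leq\lambda_i\to+\infty$. Vectors are identified with the sequences of their components.

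\begin{defn}[Weighted phase spaces]
For $\varphi:[0,+\infty)\to\re$, we denote by $\XX[\varphi]$ the space of pairs of real sequences $(\{x_i\},\{y_i\})$ such that
\[
\sum_i\left((1+\lambda_i)^2x_i^2+y_i^2\right)\exp(2\varphi(\lambda_i))<+\infty.
\]
Once $\alpha\in(0,1)$ is fixed, we write
\[
\XX_r:=\XX[r\lambda^{1-\alpha}]\quad(r\in\re),
\qquad
\XX_{\pm\log}:=\XX\left[\pm\frac{\lambda^{1-\alpha}}{\log(2+\lambda)}\right].
\]
\end{defn}

Thus $\XX_0=D(A^{1/2})\times\HH$. The space $\XX_r$ consists of Gevrey vectors of order $(1-\alpha)^{-1}$ and radius $r$ when $r>0$, and of ultradistributions when $r<0$. For every $r>0$ we have
\begin{equation}
\XX_r\subseteq\XX_{\log}\subseteq\XX_0\subseteq\XX_{-\log}\subseteq\XX_{-r}.
\label{inclusions}
\end{equation}
Elements of $\XX_{\log}$ belong to all Gevrey classes of order larger than $(1-\alpha)^{-1}$, and a pair outside $\XX_{-\log}$ is not an ultradistribution of any such order.

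\paragraph{\textmd{\textit{Admissible propagation speeds}}}

A \emph{concave modulus} is a continuous, concave, nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes exactly at $0$. It is subadditive, and
\begin{equation}
\omega(Kx)\leq\max\{1,K\}\,\omega(x),
\qquad
0\leq\omega(y)-\omega(x)\leq\frac{\omega(x)}{x}(y-x)
\label{omega}
\end{equation}
for $K>0$ and $0<x\leq y$.

\begin{defn}
Given $0<\mu_1<\mu_2$ and a concave modulus $\omega$, we denote by $\PS=\PS(\mu_1,\mu_2,\omega)$ the set of functions on $[0,+\infty)$ that satisfy (\ref{hp:c}). All topological notions refer to the uniform distance, for which $\PS$ is complete.
\end{defn}

\paragraph{\textmd{\textit{Very weak solutions}}}

By a solution to (\ref{eqn:main}) we mean a sequence of functions whose $i$-th term solves (\ref{eqn:ode}) with $\lambda=\lambda_i$. We write $U(t):=(u(t),u'(t))$. Every pair of sequences $U(0)$ determines exactly one solution.

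\paragraph{\textmd{\textit{Previous results}}}

The next two statements, in which $\omega(h)=Hh^\alpha$, are recalled for comparison only.

\begin{thmbibl}[Positive results, see~\cite{dgcs,gg:strong}]\label{thmbibl:positive}
Let $c\in\PS$.
\begin{enumerate}
\item[(1)] There exists $R>0$ such that $U(0)\in\XX_{r_0}$ implies $U(t)\in\XX_{r_0-Rt}$ as long as $Rt<r_0$.
\item[(2)] If $2\sigma=1-\alpha$ and $\delta$ is large enough, the problem is well-posed in $\XX_0$.
\end{enumerate}
\end{thmbibl}

\begin{defn}[Speeds with severe derivative loss]
For $r_0>0$ and $t_0\geq0$, we denote by $\BB(r_0,t_0)$ the set of $c\in\PS$ for which some solution satisfies
\[
U(0)\in\XX_{r_0},\qquad U(t)\notin\XX_{-\log}\quad\forall t>t_0.
\]
We denote by $\BB_0$ the set of $c\in\PS$ for which some solution satisfies
\[
U(0)\in\XX_{\log},\qquad U(t)\notin\XX_{-\log}\quad\forall t>0.
\]
\end{defn}

\begin{thmbibl}[Critical counterexamples, see~\cite{gg:critical}]\label{thmbibl:negative}
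Let $\ell_0:=H/(32\mu_2^{(1+\alpha)/2})$.
\begin{enumerate}
\item[(1)] If $2\sigma<1-\alpha$, then $\BB(r_0,r_0/\ell_0)$ is residual for every $r_0>0$.
\item[(2)] If $2\sigma=1-\alpha$ and $\delta<\ell_0$, then $\BB_0$ is residual.
\end{enumerate}
\end{thmbibl}

\section{Statement of our results}\label{sec:statements}

For positive $\lambda$ and $z$ we set
\begin{equation}
\Gamma(\lambda,z):=\frac{\lambda}{2\pi\sqrt z}\int_0^{\pi/2}\omega\left(\frac{y}{\lambda\sqrt z}\right)\sin y\,dy,
\label{defn:Gamma}
\end{equation}
and
\[
\ep_\lambda:=\omega\left(\frac1\lambda\right),
\qquad
\nu_\lambda:=\mu_1+\frac12\,\omega\left(\frac{\pi}{2\lambda\sqrt{\mu_1}}\right).
\]
By (\ref{omega}), the ratio $\Gamma(\lambda,z)/(\lambda\ep_\lambda)$ lies between two positive constants when $z$ ranges in a compact subset of $(0,+\infty)$. The first result, from which all the others follow, says that $\Gamma$ is the exact growth rate.

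\begin{thm}[Exact growth rate]\label{thm:ode}
Let $0<\mu_1<\mu_2$, let $\omega$ be a concave modulus, and assume that
\begin{equation}
\delta\lambda^{2\sigma}=O(\lambda\ep_\lambda)\qquad\text{as }\lambda\to+\infty.
\label{hp:damping}
\end{equation}
Then there exist positive constants $C$ and $\lambda_*$, depending only on $\mu_1,\mu_2,\omega,\delta,\sigma$, with the following properties.
\begin{enumerate}
\item[(1)] \emph{(Estimates from above)} For every $c\in\PS$, $\lambda\geq\lambda_*$ and $t\geq0$, every solution to (\ref{eqn:ode}) satisfies
\begin{align}
E_\lambda(t)&\leq CE_\lambda(0)\exp\left(2\int_0^t\Gamma(\lambda,c(s))\,ds-2\delta\lambda^{2\sigma}t+C\lambda\ep_\lambda^3t\right),
\label{th:above}\\
E_\lambda(t)&\leq CE_\lambda(0)\exp\left(2\Gamma(\lambda,\nu_\lambda)t-2\delta\lambda^{2\sigma}t+C\lambda\ep_\lambda^3t\right).
\label{th:above-unif}
\end{align}

\item[(2)] \emph{(Residual optimality of (\ref{th:above}))} Assume that $\omega(h)/h\to+\infty$ as $h\to0^+$, and let $\lambda_i\to+\infty$ be any sequence. There is a residual set $\RR\subseteq\PS$ such that, for each $c\in\RR$, the solutions to (\ref{eqn:ode}) with $u_\lambda(0)=0$ and $u_\lambda'(0)=1$ satisfy
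\begin{equation}
\frac12\log E_\lambda(t)=\int_0^t\Gamma(\lambda,c(s))\,ds-\delta\lambda^{2\sigma}t+o(\lambda\ep_\lambda),
\label{th:below}
\end{equation}
uniformly on bounded time intervals, as $\lambda\to+\infty$ along a subsequence of $\{\lambda_i\}$ that depends on $c$.

\item[(3)] \emph{(Optimality of (\ref{th:above-unif}))} For every $\lambda\geq\lambda_*$ there exist a periodic $c\in\PS$ and a solution to (\ref{eqn:ode}) such that
\[
\lim_{t\to+\infty}\frac{\log E_\lambda(t)}{2t}\geq\Gamma(\lambda,\nu_\lambda)-\delta\lambda^{2\sigma}-C\lambda\ep_\lambda^3.
\]
\end{enumerate}
\end{thm}

In the next three theorems $\omega(h)=Hh^\alpha$, with $H>0$ and $\alpha\in(0,1)$, so that $\Gamma(\lambda,z)=\ell(z)\lambda^{1-\alpha}$. We set
\[
\lmin:=\ell(\mu_2),\qquad\lmax:=\ell(\mu_1),\qquad
\Phi_c(t):=\int_0^t\ell(c(s))\,ds-\widehat\delta\,t,
\]
where $\widehat\delta:=\delta$ if $2\sigma=1-\alpha$, and $\widehat\delta:=0$ if $2\sigma<1-\alpha$.

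\begin{thm}[Exact loss of radius]\label{thm:radius}
Let $2\sigma\leq1-\alpha$ and $r_0\in\re$.
\begin{enumerate}
\item[(1)] For every $c\in\PS$, every solution with $U(0)\in\XX_{r_0}$ satisfies
\[
U(t)\in\XX_r\qquad\forall t\geq0,\quad\forall r<r_0-\Phi_c(t).
\]
If $\alpha\geq1/3$, the value $r=r_0-\Phi_c(t)$ is allowed as well.
\item[(2)] For every $c$ in the residual set $\RR$ there is a solution with $U(0)\in\XX_{r_0}$ and
\[
U(t)\notin\XX_r\qquad\forall t\geq0,\quad\forall r>r_0-\Phi_c(t).
\]
If $r_0=0$, one can take $U(0)\in\XX_{\log}$.
\end{enumerate}
\end{thm}

The following two results are the optimal forms of the two parts of Theorem~\ref{thmbibl:negative}.

\begin{thm}[Sharp times for the critical Gevrey index]\label{thm:lifespan}
Let $2\sigma<1-\alpha$ and $r_0>0$. Then $\BB(r_0,t_0)$ is
\begin{enumerate}
\item[(1)] empty if $t_0\leq r_0/\lmax$,
\item[(2)] neither meager nor dense if $r_0/\lmax<t_0<r_0/\lmin$,
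\item[(3)] residual if $t_0\geq r_0/\lmin$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharp thresholds for the critical damping]\label{thm:damping}
Let $2\sigma=1-\alpha$.
\begin{enumerate}
\item[(1)] If $\delta\geq\lmax$, then for every $c\in\PS$ the problem is well-posed in $\XX_0$, namely
\[
U(0)\in\XX_0\quad\Longrightarrow\quad U\in C^0([0,+\infty),\XX_0).
\]
In particular $\BB_0$ is empty. If $\alpha<1/2$, then in addition $U(t)\in\XX[r\lambda^{1-2\alpha}]$ for all $r<\varrho t$, where
\[
\varrho:=\frac{(1+\alpha)H\lmax}{4\mu_1}\left(\frac{\pi}{2\sqrt{\mu_1}}\right)^{\alpha}.
\]
\item[(2)] If $\lmin<\delta<\lmax$, let $\mu_\delta\in(\mu_1,\mu_2)$ be defined by $\ell(\mu_\delta)=\delta$. The problem is well-posed in $\XX_0$ for every $c\in\PS$ with $\inf c\geq\mu_\delta$, while $\BB_0$ is residual in the open set $\{c\in\PS:\sup c<\mu_\delta\}$. In particular $\BB_0$ is neither meager nor dense.
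\item[(3)] If $\delta\leq\lmin$, then $\BB_0$ is residual.
\end{enumerate}
\end{thm}

Our last statement concerns the finite loss of derivatives.

\begin{thm}[Exact loss for log-Lipschitz speeds]\label{thm:loglip}
Let $\delta=0$, and let $\omega(h)=Hh(1+|\log h|)$ for $0<h\leq1$ and $\omega(h)=H$ for $h\geq1$. Let us set
\[
\beta_c(t):=\frac{H}{2\pi}\int_0^t\frac{ds}{c(s)}.
\]
For every $c\in\PS$ and every $t\geq0$, every solution with $U(0)\in\XX[0]$ satisfies $U(t)\in\XX[-\beta\log(1+\lambda)]$ with $\beta=\beta_c(t)$, which means that at most $\beta_c(t)$ derivatives are lost. For every $c\in\RR$ there is one such solution for which this fails for all $t\geq0$ and all $\beta<\beta_c(t)$.
\end{thm}

\begin{rmk}
From $\min\{y,1\}\leq y^\alpha\leq1-\alpha+\alpha y$ we obtain
\[
\frac18<\frac{\sin1}{2\pi}\leq\kappa_\alpha\leq\frac1{2\pi}.
\]
Hence $\lmin>4\ell_0$ for every $\alpha$, so that the constants of Theorem~\ref{thmbibl:negative} are never optimal.
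\end{rmk}

\begin{rmk}
When $\alpha<1/3$ we do not know whether the value $r=r_0-\Phi_c(t)$ is always allowed in Theorem~\ref{thm:radius}. This has no effect on the other statements.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{The estimate from above at frequency one}\label{sec:above}

We begin with $\lambda=1$ and $\delta=0$. In this normalization, high frequency corresponds to a small modulus.

\begin{prop}[Growth with a cubic remainder]\label{prop:above}
For every $M>1$ there exist $\ep_0>0$ and $C>0$ with the following property. Let $1/M\leq\mu_1<\mu_2\leq M$, let $\omega$ be a concave modulus with $\ep:=\omega(1)\leq\ep_0$, and let $c\in\PS(\mu_1,\mu_2,\omega)$. Let $\gamma(z):=\Gamma(1,z)$ and $\nu:=\nu_1$, and let $g(t)$ be either $\gamma(c(t))$ or the constant $\gamma(\nu)$.

Then, for every solution to $v''+cv=0$, the energy $E:=|v'|^2+|v|^2$ satisfies
\[
E(t)\leq CE(0)\exp\left(2\int_0^tg(s)\,ds+C\ep^3t\right)\qquad\forall t\geq0.
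\]
\end{prop}

The proof takes up this subsection. Here $C$, and the constants implicit in $O(\cdot)$, depend only on $M$, and $\ep$ is small in terms of $M$. We extend $c$ by $c(0)$ to negative times, and we fix a nontrivial real solution $v$ on $\re$.

By (\ref{omega}), the modulus $\omega$ is $O(\ep)$ on bounded sets, and its Lipschitz constant away from the origin is $O(\ep)$. The function $\gamma$ is nonincreasing by (\ref{defn:Gamma}). A change of variable gives
\begin{equation}
\gamma(m^2)=\frac1{2\pi}\int_0^{\pi/(2m)}\omega(x)\sin(mx)\,dx,
\label{gamma}
\end{equation}
and hence
\[
2\pi\frac{d}{dm}\gamma(m^2)=-\frac{\pi}{2m^2}\,\omega\left(\frac{\pi}{2m}\right)+\int_0^{\pi/(2m)}x\,\omega(x)\cos(mx)\,dx.
\]
It follows that
\begin{equation}
\gamma,\ \gamma',\text{ and the Lipschitz constant of }\gamma'\text{ are }O(\ep)\text{ on }[1/M,2M].
\label{gamma-reg}
\end{equation}

\paragraph{\textmd{\textit{Decomposition into cells}}}

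For $m\in[\sqrt{\mu_1},\sqrt{\mu_2}]$ we introduce the Pr\"ufer variables
\[
\sqrt m\,v=\rho_m\sin\theta_m,\qquad v'/\sqrt m=\rho_m\cos\theta_m,
\]
with $\rho_m>0$, with $\theta_m$ continuous, and with $\theta_m(0)\in[0,2\pi)$. They satisfy
\begin{equation}
\theta_m'=m+\frac{c-m^2}{m}\sin^2\theta_m,
\qquad
(\log\rho_m)'=-\frac{c-m^2}{2m}\sin(2\theta_m).
\label{prufer}
\end{equation}
Since $\theta_m'$ is a convex combination of $m$ and $c/m$, we have $1/C\leq\theta_m'\leq C$. For $k\in\mathbb Z$, let $z_k$ be the time at which $\theta_m=k\pi/2$. These times are the zeros of $vv'$, they do not depend on $m$, and $1/C\leq z_{k+1}-z_k\leq C$.

The endpoints of the interval $\{t:|\theta_m(t)-k\pi/2|\leq\pi/4\}$ are continuous in $m$, and the mean of $c$ over this interval lies in $[\mu_1,\mu_2]$. By the intermediate value theorem we can choose $m=m_k$ in such a way that the mean equals $m_k^2$. The resulting interval $[a_k,b_k]$ is the $k$-th \emph{cell}. Thus
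\begin{equation}
z_{k-1}<a_k<z_k<b_k<z_{k+1},
\qquad
\int_{a_k}^{b_k}(c(t)-m_k^2)\,dt=0.
\label{mean}
\end{equation}
In particular $c-m_k^2$ vanishes somewhere in the cell, and therefore
\begin{equation}
c-m_k^2=O(\ep)\quad\text{on }[z_{k-1},z_{k+1}],
\qquad
m_{k+1}-m_k=O(\ep).
\label{rough}
\end{equation}

Consecutive cells may overlap or leave a gap. The angles $\theta_{m_k}(a_{k+1})$ and $\theta_{m_k}(b_k)$ both lie in $(k\pi/2,(k+1)\pi/2)$, and their tangents have absolute values $m_k/m_{k+1}$ and $1$. Hence
\begin{equation}
|a_{k+1}-b_k|\leq C|m_{k+1}-m_k|.
\label{gap}
\end{equation}

\paragraph{\textmd{\textit{Pairing of symmetric phases}}}

Let us fix $k$, and let us write $m:=m_k$ and $L=L_k:=\pi/(2m_k)$. For $x\in[0,L]$ we define $t_\pm(x)$ and $q_\pm(x)$ by
\[
\theta_m(t_\pm(x))=\frac{k\pi}{2}\pm\frac{mx}{2},
\qquad
q_\pm(x):=c(t_\pm(x))-m^2.
\]
Then $t_\pm(0)=z_k$, $t_-(L)=a_k$ and $t_+(L)=b_k$. The function $\chi(x):=m^{-2}\sin^2(k\pi/2\pm mx/2)$ is the same for the two signs, and (\ref{prufer}) gives
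\begin{equation}
t_\pm'=\pm\frac{p_\pm}{2},
\qquad\text{where}\qquad
p_\pm:=\frac1{1+\chi q_\pm}=1+O(\ep).
\label{t-prime}
\end{equation}
We set
\[
\tau:=t_+-t_-,\qquad Q:=\frac{q_++q_-}{2},\qquad d:=(-1)^k(q_--q_+),\qquad\xi:=\omega(\tau)-d.
\]
By (\ref{hp:c}) we have $0\leq\xi\leq2\omega(\tau)$. The number
\[
D_k:=\int_0^Lx\,\xi(x)\,dx\in[0,C\ep]
\]
measures the lack of optimality of $c$ in the cell. We write $\|\cdot\|_1$ for the norm of $L^1(0,L)$.

\begin{lemma}[Growth in one cell]\label{lemma:cell}
For every $k$ we have
\[
\log\frac{\rho_{m_k}(b_k)}{\rho_{m_k}(a_k)}\leq(b_k-a_k)\gamma(m_k^2)-\frac{D_k}{4\pi}+C\ep\left(\|Q\|_1+\ep^2\right).
\]
\end{lemma}

\begin{proof}
We integrate the second equation in (\ref{prufer}), using the variable $x$ in both halves of the cell. Since $\sin(2\theta_m(t_\pm(x)))=\pm(-1)^k\sin(mx)$ and $q_-p_--q_+p_+=(q_--q_+)p_+p_-$, we find the identity
\begin{equation}
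\log\frac{\rho_m(b_k)}{\rho_m(a_k)}=\frac1{4m}\int_0^L\bigl(\omega(\tau(x))-\xi(x)\bigr)\,p_+(x)p_-(x)\sin(mx)\,dx.
\label{identity}
\end{equation}
As $p_+p_-\geq1/2$ and $\sin(mx)\geq2mx/\pi$, the contribution of $\xi$ is at most $-D_k/(4\pi)$.

Both $p_+p_-$ and $\tau'=(p_++p_-)/2$ are equal to $1+O(|Q|+\ep^2)$. Thus $|\tau(x)-x|\leq C(\|Q\|_1+\ep^2)$. Moreover $x/2\leq\tau(x)\leq2x$, so that (\ref{omega}) yields
\[
|\omega(\tau(x))-\omega(x)|\sin(mx)\leq\frac{C\ep}{x}\,|\tau(x)-x|\cdot mx\leq C\ep\left(\|Q\|_1+\ep^2\right).
\]
Up to an error of this size, the contribution of $\omega(\tau)$ to (\ref{identity}) is therefore
\[
\frac1{4m}\int_0^L\omega(x)\sin(mx)\,dx=L\gamma(m^2),
\]
where we used (\ref{gamma}). Since $\gamma=O(\ep)$, replacing $L$ by $\tau(L)=b_k-a_k$ costs an error of the same size.
\end{proof}

\paragraph{\textmd{\textit{Stability of the pairing}}}

Let $N\geq3$ be an integer, to be chosen at the end and equal for all cells. No constant below depends on $N$. We set
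\[
R_k:=\frac{\ep}{N}+\ep^2+ND_k.
\]
Let $h:=L/N$ and $J_j:=[(j-1)h,jh]$ for $1\leq j\leq N$. We denote by $c_k^\pm$ the mean of $c(t_\pm(x))$ over $x\in J_N$.

\begin{lemma}[Nearly optimal cells are nearly antisymmetric]\label{lemma:stab}
For every $k$ we have $\|Q\|_1\leq CR_k$ and
\begin{equation}
c_k^\pm=m_k^2\mp\frac{(-1)^k}{2}\,\omega(L_k)+O(R_k).
\label{ends}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<x<y\leq L$. We apply (\ref{hp:c}) to the two mixed pairs $\{t_-(x),t_+(y)\}$ and $\{t_-(y),t_+(x)\}$. Since $q_\pm=Q\mp(-1)^kd/2$, we obtain
\[
|Q(x)-Q(y)|+\frac{d(x)+d(y)}{2}\leq\omega(\bar\tau),
\]
where $\bar\tau:=\max\{t_+(y)-t_-(x),\,t_+(x)-t_-(y)\}$. Equivalently,
\[
2|Q(x)-Q(y)|\leq\bigl[\omega(\bar\tau)-\omega(\tau(x))\bigr]-\bigl[\omega(\tau(y))-\omega(\bar\tau)\bigr]+\xi(x)+\xi(y).
\]
The increments $\bar\tau-\tau(x)$ and $\tau(y)-\bar\tau$ are, in some order, $t_+(y)-t_+(x)$ and $t_-(x)-t_-(y)$. By (\ref{t-prime}), each of them is $(1+O(\ep))(y-x)/2$.

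Let $f(x)$ be the right derivative of $\omega$ at $\tau(x)$. The function $f$ is nonincreasing, and
\[
0\leq f(x)\leq\frac{C\ep}{x},
\qquad
\int_0^Lf(x)\,dx\leq2\omega(\tau(L))\leq C\ep.
\]
By concavity, the first bracket above is at most $f(x)(\bar\tau-\tau(x))$, and the second one is at least $f(y)(\tau(y)-\bar\tau)$. Hence
\begin{equation}
|Q(x)-Q(y)|\leq\frac{y-x}{4}\left(f(x)-f(y)+\frac{C\ep^2}{x}\right)+\frac{\xi(x)+\xi(y)}{2}.
\label{two-points}
\end{equation}

Let $Q_j$ and $\xi_j$ be the means of $Q$ and $\xi$ over $J_j$. For $2\leq j\leq N-1$ we average (\ref{two-points}), with each of the two points ranging in $J_j$ or in $J_{j+1}$. We find that $|Q_j-Q_{j+1}|$, the mean of $|Q-Q_j|$ over $J_j$, and the mean of $|Q-Q_{j+1}|$ over $J_{j+1}$ are all bounded by
\[
B_j:=h\bigl[f((j-1)h)-f((j+1)h)\bigr]+\frac{C\ep^2}{j}+\xi_j+\xi_{j+1}.
\]
On $J_1$ we only use that $Q=O(\ep)$. The triangle inequality then gives
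\[
\|Q-Q_N\|_1\leq Ch\ep+h\sum_{j=2}^{N-1}\Bigl(B_j+\sum_{i=j}^{N-1}B_i\Bigr)+hB_{N-1}\leq Ch\ep+2h\sum_{j=2}^{N-1}jB_j.
\]
We estimate the three parts of the last sum. Summation by parts and the monotonicity of $f$ give
\[
h^2\sum_{j=2}^{N-1}j\bigl[f((j-1)h)-f((j+1)h)\bigr]\leq3h^2\sum_{j=1}^Nf(jh)\leq3h\int_0^Lf(x)\,dx\leq\frac{C\ep}{N}.
\]
The terms $C\ep^2/j$ contribute $O(\ep^2)$. Finally, $x\geq jh/2$ on $J_j$ when $j\geq2$, and hence
\begin{equation}
h\sum_{j=2}^Nj\,\xi_j\leq\frac2h\,D_k\leq CND_k.
\label{sum-xi}
\end{equation}
This proves that $\|Q-Q_N\|_1\leq CR_k$. On the other hand, (\ref{mean}) reads
\[
0=\frac12\int_0^L(q_+p_++q_-p_-)\,dx=\int_0^LQ(x)\,dx+O(\ep^2).
\]
Therefore $|Q_N|\leq CR_k$, and consequently $\|Q\|_1\leq CR_k$.

To prove (\ref{ends}), we average over $J_N$ the equality
\[
c(t_\pm)=m^2+Q\mp\frac{(-1)^k}{2}\bigl(\omega(\tau)-\xi\bigr).
\]
We know that $Q_N=O(R_k)$, and (\ref{sum-xi}) shows that $\xi_N=O(R_k)$. On $J_N$ we have $\tau=L+O(1/N+\ep)$, and so $\omega(\tau)=\omega(L)+O(\ep/N+\ep^2)$.
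\end{proof}

\begin{lemma}[Mean values in the cells]\label{lemma:means}
For every $k$ we have
\[
|m_{k+1}-m_k|\leq C(R_k+R_{k+1}),
\qquad
m_k^2\geq\nu-CR_k.
\]
\end{lemma}

\begin{proof}
The numbers $c_k^-$ and $c_k^+$ are means of values of $c$ at times within $C/N$ of $a_k$ and of $b_k$, respectively. By (\ref{rough}), (\ref{gap}) and (\ref{t-prime}), each of $L_{k+1}$, $a_{k+1}-a_k$ and $b_{k+1}-b_k$ equals $L_k+O(\ep)$. Hence (\ref{hp:c}) gives, for both signs,
\[
|c_k^\pm-c_{k+1}^\pm|\leq\omega(L_k)+C\left(\frac\ep N+\ep^2\right).
\]
At the same time, (\ref{ends}) gives
\[
c_k^\pm-c_{k+1}^\pm=m_k^2-m_{k+1}^2\mp(-1)^k\omega(L_k)+O(R_k+R_{k+1}).
\]
For one of the two signs, the main term has absolute value $|m_k^2-m_{k+1}^2|+\omega(L_k)$. The first inequality follows.

The second inequality is trivial if $m_k^2\geq\nu$. Otherwise $m_k^2=\mu_1+O(\ep)$, and so $\mu_1+\omega(L_k)/2=\nu+O(\ep^2)$. Since both $c_k^+$ and $c_k^-$ are at least $\mu_1$, from (\ref{ends}) we get $m_k^2\geq\mu_1+\omega(L_k)/2-CR_k$, which is enough.
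\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
For both choices of $g$ we have
\begin{equation}
(b_k-a_k)\gamma(m_k^2)\leq\int_{a_k}^{b_k}g(t)\,dt+C\ep R_k.
\label{gamma-g}
\end{equation}
If $g=\gamma(c)$, we expand $\gamma$ at $m_k^2$: the linear term integrates to zero by (\ref{mean}), and the remainder is $O(\ep^3)$ by (\ref{gamma-reg}) and (\ref{rough}). If $g=\gamma(\nu)$, we use the second inequality of Lemma~\ref{lemma:means}, the monotonicity of $\gamma$, and (\ref{gamma-reg}).

Let $P_k:=\log\rho_{m_k}(a_k)$. At time $a_{k+1}$ we have $\rho_{m_{k+1}}^2=2|vv'|\leq\rho_{m_k}^2$. Between $b_k$ and $a_{k+1}$, both $(\log\rho_{m_k})'$ and $g$ are $O(\ep)$. The distance between these two times is $O(R_k+R_{k+1})$ by (\ref{gap}) and Lemma~\ref{lemma:means}. Combining these facts with Lemma~\ref{lemma:cell}, Lemma~\ref{lemma:stab} and (\ref{gamma-g}), we obtain
\[
P_{k+1}-P_k\leq\int_{a_k}^{a_{k+1}}g(t)\,dt-\frac{D_k}{4\pi}+C_1\ep(R_k+R_{k+1}),
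\]
with $C_1$ depending only on $M$. We now choose $N:=\lfloor(8\pi C_1\ep)^{-1}\rfloor$, which is at least $3$ for small $\ep$. Then $C_1\ep R_k\leq D_k/(8\pi)+C\ep^3$, and therefore
\[
P_{k+1}-P_k\leq\int_{a_k}^{a_{k+1}}g(t)\,dt+\frac{D_{k+1}-D_k}{8\pi}+C\ep^3.
\]

Given $t\geq0$, let $k_0\leq k_1$ be such that $0\in[z_{k_0},z_{k_0+1})$ and $t\in[z_{k_1},z_{k_1+1})$. Then $a_{k_0}=O(1)$, $a_{k_1}=t+O(1)$, and $k_1-k_0\leq C(1+t)$. Summing over $k_0\leq k<k_1$ we find
\[
P_{k_1}-P_{k_0}\leq\int_0^tg(s)\,ds+C\ep^3t+C.
\]
Since $\rho_m^2$ is comparable with $E$, and $|(\log E)'|\leq C$, the left-hand side differs from $\frac12\log(E(t)/E(0))$ by $O(1)$.
\end{proof}

\subsection{The extremal ingredient}\label{sec:below}

From now on we assume (\ref{hp:damping}). The substitution $u_\lambda(t)=\exp(-\delta\lambda^{2\sigma}t)v(t)$ turns (\ref{eqn:ode}) into
\begin{equation}
v''+\lambda^2(c(t)-\eta_\lambda)v=0,
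\qquad\text{where}\qquad
\eta_\lambda:=\delta^2\lambda^{4\sigma-2}=O(\ep_\lambda^2).
\label{eqn:v}
\end{equation}
For large $\lambda$ we have $\delta\lambda^{2\sigma}\leq\lambda$, and hence every nontrivial solution satisfies
\begin{equation}
\frac13\leq\frac{E_\lambda(t)\exp(2\delta\lambda^{2\sigma}t)}{|v'(t)|^2+\lambda^2|v(t)|^2}\leq3\qquad\forall t\geq0.
\label{equiv}
\end{equation}

The extremal profile is built from the two odd functions
\[
\Lambda(\theta):=\frac12\arcsin(\sin(2\theta)),
\qquad
\Omega(x):=\frac12\operatorname{sign}(x)\,\omega(2|x|).
\]
The first one is a triangle wave with Lipschitz constant $1$, and it has the sign of $\sin(2\theta)$. The second one satisfies
\begin{equation}
|\Omega(x)-\Omega(y)|\leq\omega(|x-y|)\qquad\forall x,y\in\re.
\label{Omega}
\end{equation}
Indeed, if $xy\geq0$ the left-hand side is at most $\omega(2|x-y|)/2$, and we apply (\ref{omega}). If $xy<0$ it equals $(\omega(2|x|)+\omega(2|y|))/2$, and we apply concavity.

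\begin{prop}[Nearly optimal activation of one frequency]\label{prop:below}
Assume that $\omega(h)/h\to+\infty$ as $h\to0^+$. Let $c_0\in\PS(\mu_1,\mu_2,\zeta_0\omega)$ for some $\zeta_0\in(0,1)$. Assume that $c_0$ is of class $C^1$ with bounded derivative, and that $\mu_1<\inf c_0\leq\sup c_0<\mu_2$. Let $\zeta\in(0,1)$.

Then for large $\lambda$ there exist $c_\lambda\in\PS$, converging uniformly to $c_0$, such that the solution to (\ref{eqn:ode}) with $c=c_\lambda$, $u_\lambda(0)=0$ and $u_\lambda'(0)=1$ satisfies
\[
\frac12\log E_\lambda(t)=\zeta\int_0^t\Gamma(\lambda,c_\lambda(s))\,ds-\delta\lambda^{2\sigma}t+o(\lambda\ep_\lambda)
\]
as $\lambda\to+\infty$, uniformly on bounded time intervals.
\end{prop}

\begin{proof}
In this proof $o(1)$ refers to $\lambda\to+\infty$, and is uniform in $t\geq0$.

\subparagraph{\textmd{\textit{Definition of the speed}}}
We set
\[
m(t):=\sqrt{c_0(t)-\eta_\lambda},
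\qquad
F(t,\theta):=-\zeta\,\Omega\left(\frac{\Lambda(\theta)}{\lambda m(t)}\right),
\]
so that $F=O(\ep_\lambda)$. By Peano's theorem, the problem
\[
\theta'=\lambda m+\frac{\lambda F(t,\theta)}{m}\sin^2\theta+\frac{m'}{2m}\sin(2\theta),\qquad\theta(0)=0,
\]
whose right-hand side is continuous and bounded, has a global solution. We fix one, and we set $q(t):=F(t,\theta(t))$ and $c_\lambda:=c_0+q$. Then we define $\rho$ by
\begin{equation}
(\log\rho)'=-\frac{\lambda q}{2m}\sin(2\theta)-\frac{m'}{2m}\cos(2\theta),\qquad\rho(0)=m(0)^{-1/2}.
\label{rho}
\end{equation}
The functions $X:=\rho\sin\theta$ and $Y:=\rho\cos\theta$ satisfy
\[
X'=\frac{m'}{2m}X+\lambda mY,
\qquad
Y'=-\frac{m'}{2m}Y-\lambda\frac{m^2+q}{m}X.
\]
Hence $v:=X/(\lambda\sqrt m)$ has derivative $\sqrt m\,Y$, and it solves (\ref{eqn:v}) with $c=c_\lambda$, $v(0)=0$ and $v'(0)=1$.

\subparagraph{\textmd{\textit{Admissibility}}}
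Since $q\to0$ uniformly, we have $\mu_1\leq c_\lambda\leq\mu_2$ for large $\lambda$. Moreover $\theta'=(1+o(1))\lambda m$, and therefore $t\mapsto\Lambda(\theta(t))/(\lambda m(t))$ has Lipschitz constant at most $1+o(1)$. Let us fix $\zeta_1\in(\zeta,1)$. By (\ref{Omega}) and (\ref{omega}), the function $q$ has modulus $\zeta_1\omega$ for large $\lambda$.

We now separate two scales, as in~\cite[Lemma~4.1]{gg:critical}. Let $\Delta>0$ be such that $\|c_0'\|_\infty h\leq(1-\zeta_1)\omega(h)$ for $h\leq\Delta$. Then $c_\lambda$ satisfies (\ref{hp:c}) when $|t-s|\leq\Delta$. It does so also when $|t-s|\geq\Delta$, as soon as $2\|q\|_\infty\leq(1-\zeta_0)\omega(\Delta)$.

\subparagraph{\textmd{\textit{Growth}}}
The second term in (\ref{rho}) is bounded independently of $\lambda$. The first one is
\[
G(t):=\frac{\zeta\lambda}{4m}\,\omega\left(\frac{2|\Lambda(\theta)|}{\lambda m}\right)|\sin(2\theta)|.
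\]
Let $s_j$ be the time at which $\theta=j\pi/2$, and let $n_j:=m(s_j)$. On $[s_j,s_{j+1}]$ we have $m=(1+o(1))n_j$, and the length of this interval is $(1+o(1))\pi/(2\lambda n_j)$. By (\ref{omega}), a factor $1+o(1)$ can be taken out of $\omega$. Using $\theta$ as variable we find
\begin{align*}
\int_{s_j}^{s_{j+1}}G(t)\,dt
&=(1+o(1))\frac{\zeta}{4n_j^2}\int_0^{\pi/2}\omega\left(\frac{y}{\lambda n_j}\right)\sin y\,dy\\
&=(1+o(1))\,\zeta\int_{s_j}^{s_{j+1}}\Gamma(\lambda,c_\lambda(t))\,dt.
\end{align*}
An incomplete interval contributes $O(\ep_\lambda)$ to the integrals of both $G$ and $\Gamma$. Hence
\[
\log\rho(t)=(\zeta+o(1))\int_0^t\Gamma(\lambda,c_\lambda(s))\,ds+O(1+t).
\]
Since $\Gamma=O(\lambda\ep_\lambda)$ and $\lambda\ep_\lambda\to+\infty$, the conclusion follows from (\ref{equiv}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ode}}

\paragraph{\textmd{\textit{Estimates from above}}}

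Let $v$ solve (\ref{eqn:v}). Then $t\mapsto v(t/\lambda)$ solves the equation of Proposition~\ref{prop:above} with coefficient $c(t/\lambda)-\eta_\lambda$. This coefficient takes values in $[\mu_1-\eta_\lambda,\mu_2]$ and has modulus $\omega(\cdot/\lambda)$. The corresponding $\ep$ is $\ep_\lambda$, and the corresponding $\gamma$ is $\Gamma(\lambda,\cdot)/\lambda$.

For large $\lambda$ the proposition applies with a fixed $M$. Together with (\ref{equiv}) it gives (\ref{th:above}) and (\ref{th:above-unif}), except that the second argument of $\Gamma$ is shifted by $O(\eta_\lambda)$. By (\ref{gamma-reg}), this shift changes $\Gamma$ by $O(\lambda\ep_\lambda\eta_\lambda)=O(\lambda\ep_\lambda^3)$.

\paragraph{\textmd{\textit{Residual optimality}}}

For the solution with data $(0,1)$, let us set
\[
W(c,\lambda,t):=\frac1{\lambda\ep_\lambda}\left|\frac12\log E_\lambda(t)+\delta\lambda^{2\sigma}t-\int_0^t\Gamma(\lambda,c(s))\,ds\right|.
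\]
For every positive integer $n$, let $\mathcal U_n$ be the set of $c\in\PS$ for which there exists $i$ with
\[
\lambda_i\geq n,\qquad\max_{t\in[0,n]}W(c,\lambda_i,t)<\frac1n.
\]
For fixed $i$ the maximum is a continuous function of $c$, and so $\mathcal U_n$ is open.

The speeds $c_0$ allowed in Proposition~\ref{prop:below} are dense in $\PS$. Indeed, it suffices to mollify a given speed (extended by a constant to negative times), and then to take a convex combination with $(\mu_1+\mu_2)/2$. For any such $c_0$ the proposition gives
\[
\limsup_{\lambda\to+\infty}\max_{t\in[0,n]}W(c_\lambda,\lambda,t)\leq C(1-\zeta)n,
\]
with $C$ independent of $\zeta$. If $\zeta$ is close to $1$, then $c_{\lambda_i}\in\mathcal U_n$ for large $i$, and $c_{\lambda_i}\to c_0$. Thus $\mathcal U_n$ is dense. The set $\RR:=\bigcap_n\mathcal U_n$ is residual, and each of its elements satisfies (\ref{th:below}) along a subsequence.

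\paragraph{\textmd{\textit{Optimality of the uniform estimate}}}

After the rescaling used above, we can work at frequency one, with $\ep=\ep_\lambda$, $\nu=\nu_\lambda$, and with $\gamma$ and $\Omega$ built from the rescaled modulus. We set
\[
m:=\sqrt\nu,\qquad\phi(t):=\Omega(\Lambda(mt)/m),\qquad c:=\nu+\eta_\lambda+\phi.
\]
Since $m\geq\sqrt{\mu_1}$, we have $|\phi|\leq\nu-\mu_1$. Together with (\ref{Omega}), this shows that $c$ is admissible for large $\lambda$. Equation (\ref{eqn:v}) becomes the case $\zeta=1$ of $v''+(m^2+\zeta\phi)v=0$.

We apply variation of constants with respect to $\cos(mt)$ and $\sin(mt)$, and we iterate. The monodromy matrix over the period $\pi/m$ takes the form $-(I+\sum_{n\geq1}\zeta^nM_n)$, with $\|M_n\|\leq(C\ep)^n/n!$ and
\[
M_1=\int_0^{\pi/m}\frac{\phi(t)}{m}
\begin{pmatrix}\sin(mt)\cos(mt)&\sin^2(mt)\\-\cos^2(mt)&-\sin(mt)\cos(mt)\end{pmatrix}dt
=\begin{pmatrix}g_0&0\\0&-g_0\end{pmatrix},
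\]
where $g_0:=\pi\gamma(\nu)/m$. Here we used (\ref{gamma}) and the fact that $\phi$ is odd and periodic.

The determinant of the monodromy matrix is $1$ for every $\zeta$, and hence $\operatorname{tr}M_2=-\det M_1=g_0^2$. Its trace is even in $\zeta$, because $-\phi$ is a translate of $\phi$. For $\zeta=1$ the trace is therefore $-(2+g_0^2+O(\ep^4))$. Since $g_0$ is comparable with $\ep$, there is a real eigenvalue equal to $-\exp(g_0+O(\ep^3))$. The corresponding solution has exponential growth rate $\gamma(\nu)+O(\ep^3)$. Scaling back, and using (\ref{equiv}), we obtain statement~(3).\qed

\subsection{Proof of Theorems~\ref{thm:radius}--\ref{thm:loglip}}

Assumption (\ref{hp:damping}) holds in all four theorems, and so does $\omega(h)/h\to+\infty$. The finitely many components with $\lambda_i<\lambda_*$ do not affect regularity. We take the set $\RR$ associated with the frequencies of $A$.

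\paragraph{\textmd{\textit{A solution with maximal loss}}}

Let $c\in\RR$, and let $\varphi$ be any weight. We choose a subsequence $\{\lambda_{i_n}\}$ along which (\ref{th:below}) holds and $\lambda_{i_n}\ep_{\lambda_{i_n}}\geq n$. We consider the solution with
\[
u(0)=0,\qquad u'(0)=\sum_{n\geq1}\frac1n\exp(-\varphi(\lambda_{i_n}))\,e_{i_n},
\]
so that $U(0)\in\XX[\varphi]$. Let $\psi$ be a second weight, and let $t\geq0$. Since $\log n=o(\lambda_{i_n}\ep_{\lambda_{i_n}})$, the terms of the series that defines the norm of $U(t)$ in $\XX[\psi]$ are unbounded, and hence $U(t)\notin\XX[\psi]$, whenever
\begin{equation}
\liminf_{\lambda\to+\infty}\frac1{\lambda\ep_\lambda}\left(\psi(\lambda)-\varphi(\lambda)+\int_0^t\Gamma(\lambda,c(s))\,ds-\delta\lambda^{2\sigma}t\right)>0.
\label{criterion}
\end{equation}

\paragraph{\textmd{\textit{Proof of Theorem~\ref{thm:radius}}}}

From (\ref{th:above}) we obtain
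\[
E_\lambda(t)\leq CE_\lambda(0)\exp\left(2\Phi_c(t)\lambda^{1-\alpha}+C\lambda^{1-3\alpha}t\right).
\]
The last term in the exponent is $o(\lambda^{1-\alpha})$, and it is bounded in $\lambda$ if $\alpha\geq1/3$. This proves~(1). For~(2) we apply (\ref{criterion}) with
\[
\varphi(\lambda):=r_0\lambda^{1-\alpha}+\frac{\lambda^{1-\alpha}}{\log(2+\lambda)},
\qquad
\psi(\lambda):=r\lambda^{1-\alpha}.
\]
The limit equals $(r-r_0+\Phi_c(t))/H$, which is positive.\qed

\paragraph{\textmd{\textit{Proof of Theorem~\ref{thm:lifespan}}}}

Here $\Phi_c$ is continuous and strictly increasing. By Theorem~\ref{thm:radius} and (\ref{inclusions}),
\[
\{c\in\RR:\Phi_c(t_0)\geq r_0\}\subseteq\BB(r_0,t_0)\subseteq\{c\in\PS:\Phi_c(t_0)\geq r_0\}.
\]
Statement~(3) follows because $\Phi_c(t_0)\geq\lmin t_0$. In case~(2), the open sets $\{\Phi_c(t_0)>r_0\}$ and $\{\Phi_c(t_0)<r_0\}$ contain the constants $\mu_1$ and $\mu_2$, respectively. The set $\BB(r_0,t_0)$ is residual in the first one and disjoint from the second one.

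In case~(1), the inequality $\Phi_c(t_0)\geq r_0$ forces $c\equiv\mu_1$ on $[0,t_0]$. Then $|u_\lambda'|^2+\mu_1\lambda^2|u_\lambda|^2$ is nonincreasing on this interval, so that $U(0)\in\XX_{r_0}$ implies $U(t_0)\in\XX_{r_0}$. Theorem~\ref{thm:radius}, applied to $c(t_0+\cdot)$, shows that $U(t)\in\XX_0$ for $t$ slightly larger than $t_0$. Hence $c\notin\BB(r_0,t_0)$.\qed

\paragraph{\textmd{\textit{Proof of Theorem~\ref{thm:damping}}}}

Expanding $\ell$ at $\mu_1$ we find
\[
\Gamma(\lambda,\nu_\lambda)=\lmax\lambda^{1-\alpha}-\varrho\lambda^{1-2\alpha}+O(\lambda^{1-3\alpha}).
\]
If $\delta\geq\lmax$, then (\ref{th:above-unif}) gives
\[
E_\lambda(t)\leq CE_\lambda(0)\exp\left(-2\varrho\lambda^{1-2\alpha}t+C\lambda^{1-3\alpha}t\right).
\]
For large $\lambda$ the exponent is nonpositive for all $t\geq0$. Hence the series of the components of $U(t)$ converges in $\XX_0$ uniformly in time, and $U$ is continuous. The same estimate gives the additional regularity when $\alpha<1/2$. This proves~(1).

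By Theorem~\ref{thm:radius} with $r_0=0$, and by (\ref{inclusions}), the set $\BB_0$ contains every $c\in\RR$ such that $\Phi_c(t)>0$ for all $t>0$. In case~(2) this condition holds when $\sup c<\mu_\delta$. The well-posedness claim in~(2) is statement~(1) for the class $\PS(\mu_\delta,\mu_2,\omega)$, which has nonempty interior in $\PS$. In case~(3) the condition holds when $c(0)<\mu_2$, and these speeds form an open dense set.\qed

\paragraph{\textmd{\textit{Proof of Theorem~\ref{thm:loglip}}}}

Since $\int_0^{\pi/2}y\sin y\,dy=1$, as $\lambda\to+\infty$ we have
\[
\Gamma(\lambda,z)=\frac{H}{2\pi z}\log\lambda+O(1),
\qquad
\lambda\ep_\lambda=H(1+\log\lambda),
\qquad
\lambda\ep_\lambda^3\to0,
\]
uniformly for $z\in[\mu_1,\mu_2]$. Thus (\ref{th:above}) gives $E_\lambda(t)\leq Ce^{Ct}\lambda^{2\beta_c(t)}E_\lambda(0)$, which is the first claim. The second one follows from (\ref{criterion}) with $\varphi:=0$ and $\psi(\lambda):=-\beta\log(1+\lambda)$.\qed

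\appendix
\section{Heuristics for the sharp constant}

Nothing in this appendix is used in the proofs. Let $\delta=0$ and $c=m^2+q$, with $m$ constant and $q$ small. To first order the phase of a solution is $\lambda mt$, and the logarithm of its amplitude grows at the mean rate of
\[
-\frac{\lambda}{2m}\,q(t)\sin(2\lambda mt).
\]
One should therefore maximize a single Fourier coefficient of $q$ among all functions with modulus $\omega$. For concave $\omega$, the maximum in this classical problem (see~\cite{lebesgue,korneichuk}) is
\[
\frac2\pi\int_0^{\pi/2}\omega\left(\frac{y}{\lambda m}\right)\sin y\,dy.
\]
Multiplying by $\lambda/(4m)$ we obtain $\Gamma(\lambda,m^2)$.

The rate increases as $m$ decreases, so the worst speeds stay close to $\mu_1$. However, the maximizer has amplitude $\frac12\omega(\pi/(2\lambda m))$, and it needs this much room above $\mu_1$ in order to oscillate. This explains why $\nu_\lambda$ appears in (\ref{th:above-unif}) in place of $\mu_1$, and why the damping still prevails when $\delta=\lmax$.

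\end{document}
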